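\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}{Remark}

\newcommand{\E}{\mathrm{E}}
\newcommand{\Gpp}{\Gamma^{\mathrm{pp}}_{\theta}(\omega)}

\title{The optimal lower bound for Donaldson's J-functional via envelopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a direct proof of Sj\"ostr\"om Dyrefelt's formula for the optimal coercivity constant of Donaldson's J-functional. On surfaces the lower bound comes from a finite sequence of envelopes, along which the functional decreases by a quadratic identity, and the upper bound comes from an explicit family of test potentials. The argument uses neither the J-flow, nor geodesics, nor a solution of the J-equation. We also prove the formula in higher dimension, with attainment of the infimum, under the original hypothesis and without the equivalence between coercivity and solvability.
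\end{abstract}

\maketitle

\section{Introduction}

\noindent Donaldson's J-functional \cite{Donaldson,Chen} is the energy part of the Mabuchi K-energy, and lower bounds for it are a basic source of constant scalar curvature K\"ahler metrics. The best such bound was computed by Sj\"ostr\"om Dyrefelt \cite{SD}. The purpose of this paper is to derive his formula from classical pluripotential theory.

Let $(X,\omega)$ be a connected compact K\"ahler manifold of dimension $n\geq 2$, and let $\mathcal H$ be the set of smooth functions $\varphi$ with $\omega_\varphi:=\omega+dd^c\varphi>0$. For a smooth closed real $(1,1)$-form $\theta$, the J-functional $\E^\theta$ (see Section \ref{sec:setup}) has as its critical points the solutions of the J-equation
\begin{equation}\label{eq:J}
n\,\theta\wedge\omega_\varphi^{n-1}=C_\theta\,\omega_\varphi^n,\qquad C_\theta:=n\frac{[\theta]\cdot[\omega]^{n-1}}{[\omega]^n}.
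\end{equation}
With $\mathrm I$ and $\mathrm J$ denoting Aubin's functionals, the \emph{stability threshold} is
$$
\Gpp:=\sup\{\delta\in\mathbb R : \E^\theta-\delta(\mathrm I-\mathrm J)\text{ is bounded below on }\mathcal H\}.
$$
We compare it with the cohomological constants
$$
\mathcal T:=\sup\{\delta\in\mathbb R:[\theta]-\delta[\omega]\text{ is K\"ahler}\},\qquad
\sigma:=\inf\{\lambda\in\mathbb R:\lambda[\omega]-[\theta]\text{ is K\"ahler}\}.
$$
The main result is the formula for surfaces \cite[Theorems 1 and 2]{SD}. No assumption on $\mathrm{Aut}(X)$ is needed.

\begin{thm}\label{thm:surface}
Let $(X,\omega)$ be a compact K\"ahler surface and $\theta$ a smooth closed real $(1,1)$-form. Then $\Gpp<\mathcal T$ if and only if $C_\theta-\sigma<\mathcal T$, and in this case
\begin{equation}\label{eq:formula}
\Gpp=2\,\frac{\int_X\theta\wedge\omega}{\int_X\omega^2}-\sigma .
\end{equation}
\end{thm}

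\begin{cor}\label{cor:surface}
If $\theta$ is a K\"ahler form on the surface $X$ and \eqref{eq:J} has no solution in $\mathcal H$, then \eqref{eq:formula} holds.
\end{cor}

\begin{rem}
\emph{In \cite[Theorems 1 and 2]{SD} the infimum $\sigma$ is printed over $\lambda>0$, while elsewhere in that paper it runs over $\mathbb R$. The two agree unless $-[\theta]$ is K\"ahler. In that case one must use $\mathbb R$, since replacing $\theta$ by $\theta-b\omega$ lowers both $\Gpp$ and $\mathcal T$ by exactly $b$.}
\end{rem}

The proof in \cite{SD} translates $\theta$ by multiples of $\omega$ and locates the point where coercivity is lost. Two existence theories are used to find this point. One is X.X.~Chen's criterion for solving \eqref{eq:J} on surfaces \cite{Chen}, which rests on Yau's theorem \cite{Yau}. The other is the equivalence of solvability and coercivity, due to Song--Weinkove \cite{SW} and Collins--Sz\'ekelyhidi \cite{CS}, whose proof goes through the J-flow.

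We keep the translation and dispense with both theories. What has to be shown is that $\E^\theta$ is bounded below when $[\theta]$ and $C_\theta[\omega]-[\theta]$ are K\"ahler, and unbounded below when the second class is negative on a curve. For the first statement we may arrange that $C_\theta=1$ and $\omega=\chi+\theta$, with $\chi$ and $\theta$ K\"ahler. Given $\varphi\in\mathcal H$, let $u_k$ be the largest $(\chi+4^{-k}\theta)$-psh function below $\varphi$. One identity shows that $\E^\theta(u_k)$ decreases with $k$, and after finitely many steps the lower bound is immediate. The second statement is an integration by parts. The only inputs for Theorem \ref{thm:surface} are thus Bedford--Taylor theory and the Nakai--Moishezon criterion. Yau's theorem enters only in Corollary \ref{cor:surface}, to convert a hypothesis about \eqref{eq:J} into one about classes.

\subsection{The formula in higher dimension}
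For an irreducible subvariety $V\subset X$ of dimension $p\leq n-1$, put
$$
\mu_\theta(V):=\frac{C_\theta\int_V\omega^p-p\int_V\theta\wedge\omega^{p-1}}{(n-p)\int_V\omega^p}.
$$
The statement in higher dimension \cite[Theorem 5]{SD} assumes that $X$ satisfies the conjecture of Lejmi--Sz\'ekelyhidi \cite{LS}. We use one direction of that assumption:
\begin{itemize}
\item[(LS)] \emph{If $\theta$ and $\omega$ are K\"ahler forms on $X$ and $\mu_\theta(V)>0$ for all $V$, then \eqref{eq:J} has a solution in $\mathcal H$.}
\end{itemize}

\begin{thm}\label{thm:higher}
Suppose that $X$ satisfies \emph{(LS)}, and let $\theta$ be a smooth closed real $(1,1)$-form with $\Gpp<\mathcal T$. Then
$$
\Gpp=\inf_V\mu_\theta(V),
$$
and the infimum is attained.
\end{thm}

\noindent By work of G.~Chen \cite{GaoChen}, Datar--Pingali \cite{DatarPingali} and Song \cite{Song}, (LS) is now known for every $X$. We do not reprove it, and it plays no role in Theorem \ref{thm:surface}.

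\subsection{Relation to earlier work}
The lower bound on surfaces (Proposition \ref{prop:lower}) goes back to X.X.~Chen \cite{Chen}, who solved \eqref{eq:J} and used convexity along $C^{1,1}$ geodesics to see that the solution is a minimizer. A proof by the J-flow is due to Weinkove \cite{Weinkove}. We borrow Chen's device of completing the square in \eqref{eq:J}. The closest argument that avoids the equation is Hattori's \cite{Hattori}, which bounds the non-Archimedean functional on polarized surfaces by decomposing test configurations and applying the Hodge index theorem. To our knowledge the descent by envelopes in Section \ref{sec:lower} is new.

The obstruction coming from subvarieties (Proposition \ref{prop:upper}) is an analytic form of the computation of Lejmi--Sz\'ekelyhidi \cite{LS} for the deformation to the normal cone. We carry it out with truncated logarithmic potentials like those of Demailly--P\u aun \cite{DP}. In higher dimension we also need Chen's theorem that solutions are minimizers, which we reprove with the rooftop envelopes of Darvas--Rubinstein \cite{DR}. This uses a special case of the contact set theorem of Di Nezza--Trapani \cite{DT}, for which we include a short proof. A similar comparison on a contact set, based on $C^{1,1}$ regularity of envelopes, was used by Fu \cite{Fu} to prove an inequality between intersection numbers. For the structure of the set of minimizing subvarieties, see \cite{KSD,SSD,Liu}.

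\subsection{Organization of the paper}
Section \ref{sec:prelim} fixes notation and states the classical results we use. Theorem \ref{thm:surface} and Corollary \ref{cor:surface} are proved in Sections \ref{sec:lower}--\ref{sec:surface}, and Theorem \ref{thm:higher} in Section \ref{sec:higher}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Classical tools}
We take $dd^c=\frac{i}{2\pi}\partial\bar\partial$; the threshold does not depend on this normalization. For a closed form $\gamma$ we write $\gamma_u:=\gamma+dd^cu$. The following facts are standard, see \cite{BT82,BT87,GZ}.
\begin{itemize}
\item[(P1)] Wedge products of closed positive $(1,1)$-currents with bounded local potentials are closed positive currents, and they are continuous along decreasing sequences of potentials with bounded limit. Integration by parts is valid for them. In particular, if $T$ is such a product of bidegree $(n-1,n-1)$ and $w$ is a difference of bounded quasi-psh functions, then $-\int_X w\,dd^cw\wedge T=\int_X dw\wedge d^cw\wedge T\geq0$.
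\item[(P2)] If $\gamma$ is a K\"ahler form and $f$ is continuous, there is a largest $\gamma$-psh function $P_\gamma(f)\leq f$. It is at least $\min f$, and $(\gamma+dd^cP_\gamma(f))^n$ has no mass on $\{P_\gamma(f)<f\}$.
\item[(P3)] The $\omega$-psh functions with supremum $0$ form a bounded set in $L^1(X)$.
\item[(P4)] If $u,v$ are bounded and $\omega$-psh, then $\omega_{\max(u,v)}^n=\omega_u^n$ on $\{u>v\}$.
\end{itemize}
We also use the Nakai--Moishezon criterion in the form due to Buchdahl \cite[Corollary 15]{Buchdahl} and Lamari \cite{Lamari}:
\begin{itemize}
\item[(NM)] On a compact K\"ahler surface, a class $a\in H^{1,1}(X,\mathbb R)$ is K\"ahler if $a^2>0$, $a\cdot[\omega]>0$ and $a\cdot Z>0$ for every irreducible curve $Z$.
\end{itemize}

\subsection{Variational setup}\label{sec:setup}
The functional $\E^\theta$ is defined on bounded $\omega$-psh functions by $\E^\theta(0)=0$ and the usual cocycle formula
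\begin{equation}\label{eq:cocycle}
\E^\theta(v)-\E^\theta(u)=\int_0^1\!\!\int_X(v-u)\big(n\theta\wedge\omega_{u+\tau(v-u)}^{n-1}-C_\theta\,\omega_{u+\tau(v-u)}^n\big)\,d\tau .
\end{equation}
We omit the customary factor $1/[\omega]^n$ from $\E^\theta$, $\mathrm I$ and $\mathrm J$, which does not affect the threshold. Taking $u=0$ gives
\begin{equation}\label{eq:explicit}
\E^\theta(v)=\int_Xv\,\theta\wedge\sum_{j=0}^{n-1}\omega^j\wedge\omega_v^{n-1-j}-\frac{C_\theta}{n+1}\int_Xv\sum_{j=0}^n\omega^j\wedge\omega_v^{n-j}.
\end{equation}
Thus $\E^\theta$ vanishes on constants and is linear in $\theta$. Since $C_\omega=n$, we also have
$$
\E^\omega(v)=\frac1{n+1}\int_Xv\sum_{j=0}^n\omega^j\wedge\omega_v^{n-j}-\int_Xv\,\omega_v^n=(\mathrm I-\mathrm J)(v).
$$
Writing $\theta^\delta:=\theta-\delta\omega$, so that $C_{\theta^\delta}=C_\theta-n\delta$, we obtain as in \cite{SD}
\begin{equation}\label{eq:shift}
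\Gpp=\sup\{\delta\in\mathbb R:\E^{\theta^\delta}\text{ is bounded below on }\mathcal H\}.
\end{equation}

\begin{lem}\label{lem:classes}
Whether $\E^\theta$ is bounded below on $\mathcal H$ depends only on $[\theta]$ and $[\omega]$.
\end{lem}

\begin{proof}
View $\E^\theta$ as a function of the metric $\omega_\varphi$. By \eqref{eq:cocycle}, another choice of reference form in $[\omega]$ changes it by a constant. By \eqref{eq:explicit} and integration by parts, adding $dd^cf$ to $\theta$ changes it by $\int_Xf(\omega_\varphi^n-\omega^n)$, which is at most $2\sup|f|\,[\omega]^n$ in absolute value.
\end{proof}

\section{Bounds for the J-functional and proof of the main results}

\subsection{The lower bound on surfaces}\label{sec:lower}

\begin{prop}\label{prop:lower}
Let $n=2$. If $[\theta]$ and $C_\theta[\omega]-[\theta]$ are K\"ahler classes, then $\E^\theta$ is bounded below on $\mathcal H$.
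\end{prop}

\begin{proof}
Dividing $\theta$ by $C_\theta>0$, we may assume that $C_\theta=1$. By Lemma \ref{lem:classes} we may also assume that $\omega=\chi+\theta$, where $\chi$ and $\theta$ are K\"ahler forms. Then $2\theta\wedge\omega_u-\omega_u^2=\theta^2-\chi_u^2$. Hence $\int_X\theta^2=\int_X\chi^2$, and \eqref{eq:cocycle} becomes
\begin{equation}\label{eq:square}
\E^\theta(v)-\E^\theta(u)=\int_X(v-u)\Big(\theta^2-\tfrac13\big(\chi_u^2+\chi_u\wedge\chi_v+\chi_v^2\big)\Big).
\end{equation}
Given $\varphi\in\mathcal H$, set
$$
u_k:=P_{\chi+4^{-k}\theta}(\varphi),\qquad k\geq 0.
$$
These functions are bounded and $\omega$-psh, and $\varphi=u_0\geq u_1\geq u_2\geq\cdots$.

\smallskip
\emph{Step 1: $\E^\theta(u_{k-1})\geq\E^\theta(u_k)$ for $k\geq1$.} Write $s=4^{-k}$, $u=u_k$, $v=u_{k-1}$ and $w=v-u$, and consider the positive currents
$$
\alpha:=\chi_u+s\theta,\qquad\beta:=\chi_v+4s\theta .
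$$
Since $0\leq w\leq\varphi-u$, (P2) gives $\int_Xw\,\alpha^2=0$. Moreover $dd^cw=\beta-\alpha-3s\theta$, and expanding yields
\begin{align*}
\chi_u^2+\chi_u\wedge\chi_v+\chi_v^2&=\alpha^2+\alpha\wedge\beta+\beta^2-s\theta\wedge(6\alpha+9\beta)+21s^2\theta^2,\\
dd^cw\wedge(2\alpha+\beta)&=-2\alpha^2+\alpha\wedge\beta+\beta^2-s\theta\wedge(6\alpha+3\beta).
\end{align*}
The first line exceeds the second by $3\alpha^2-6s\,\theta\wedge\beta+21s^2\theta^2$. So \eqref{eq:square} and (P1) give
$$
\E^\theta(v)-\E^\theta(u)=\int_Xw\big((1-7s^2)\theta^2+2s\,\theta\wedge\beta\big)+\frac13\int_Xdw\wedge d^cw\wedge(2\alpha+\beta).
$$
Every term on the right is non-negative, because $w\geq0$ and $s\leq1/4$.

\smallskip
\emph{Step 2: conclusion.} Choose $N$ with $4^{-N}\theta\leq2\chi$, and let $u=u_N$. Then $3\chi+dd^cu\geq0$. By Step 1, \eqref{eq:square} and (P1),
$$
\E^\theta(\varphi)\geq\E^\theta(u)=\int_Xu\,(\theta^2-\chi^2)+\frac13\int_Xdu\wedge d^cu\wedge(3\chi+dd^cu)\geq\int_Xu\,(\theta^2-\chi^2).
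$$
The smooth form $\theta^2-\chi^2$ has integral zero, so the last integral is unchanged when $u$ is replaced by $u-\sup u$. By (P3) it is bounded independently of $\varphi$.
\end{proof}

\subsection{The obstruction from subvarieties}\label{sec:upper}
In this subsection $n$ is arbitrary. Put $\Omega_p:=C_\theta\,\omega^p-p\,\theta\wedge\omega^{p-1}$, so that $\int_X\Omega_n=0$. The binomial theorem and \eqref{eq:cocycle} give
\begin{equation}\label{eq:expansion}
\E^\theta(\varepsilon u)=-\sum_{k=0}^n\binom nk\frac{\varepsilon^{k+1}}{k+1}\int_Xu\,(dd^cu)^k\wedge\Omega_{n-k}
\end{equation}
whenever $\varepsilon u\in\mathcal H$. Fix a smooth convex function $f$ on $\mathbb R$ with $f(x)=\max(x,0)$ for $|x|\geq1$. Note that $0\leq f'\leq1$.

\begin{lem}\label{lem:slope}
Let $D$ be an effective divisor on a compact complex manifold $Y$ of dimension $n$. Let $\psi=\log|s_D|_h^2$, where $s_D$ is a defining section and $h$ is a smooth metric on $\mathcal O(D)$ with Chern form $\rho$. Put $u_t:=f(\psi+t)$. Then for $0\leq k\leq n$ and every smooth closed $(n-k,n-k)$-form $\Omega$,
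$$
\lim_{t\to+\infty}\frac1t\int_Yu_t\,(dd^cu_t)^k\wedge\Omega=\int_Y(-\rho)^k\wedge\Omega .
$$
\end{lem}

\begin{proof}
Let $g(x):=\int_{-\infty}^x(f')^{k+1}$. The functions $u_t$ and $g(\psi+t)$ are smooth and vanish near $D$. Away from $D$ we have $dd^c\psi=-\rho$, so that
$$
dd^cu_t=f''(\psi+t)\,d\psi\wedge d^c\psi-f'(\psi+t)\,\rho .
$$
For $k\geq1$ we integrate by parts twice, using $(d\psi\wedge d^c\psi)^2=0$:
\begin{align*}
\int_Yu_t\,(dd^cu_t)^k\wedge\Omega&=-\int_Yf'(\psi+t)^{k+1}\,d\psi\wedge d^c\psi\wedge(-\rho)^{k-1}\wedge\Omega\\
&=\int_Yg(\psi+t)\,(-\rho)^k\wedge\Omega .
\end{align*}
The two ends also agree for $k=0$, where $g=f$. Finally, $g(x)-\max(x,0)$ is bounded and $\psi$ is bounded above, so $g(\psi+t)/t\to1$ boundedly on $Y\setminus D$.
\end{proof}

\begin{prop}\label{prop:upper}
If $\E^\theta$ is bounded below on $\mathcal H$, then $\int_V\Omega_p\geq0$ for every irreducible subvariety $V\subset X$ of dimension $p\leq n-1$.
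\end{prop}

\noindent For surfaces we need only the case $p=n-1$. The other cases are treated in Section \ref{sec:higher}.

\begin{proof}[Proof for $p=n-1$]
Take $Y=X$ and $D=V$ in Lemma \ref{lem:slope}, and choose $A>0$ with $\rho\leq A\omega$. Then $dd^cu_t\geq-A\omega$, so $\varepsilon u_t\in\mathcal H$ for all $t$ if $0<\varepsilon<1/A$. By \eqref{eq:expansion} and Lemma \ref{lem:slope},
$$
0\leq\lim_{t\to+\infty}\frac{\E^\theta(\varepsilon u_t)}t=\frac{n\varepsilon^2}2\int_V\Omega_{n-1}+O(\varepsilon^3).
$$
Divide by $\varepsilon^2$ and let $\varepsilon\to0$.
\end{proof}

\subsection{Proof of the formula for surfaces}\label{sec:surface}

\begin{proof}[Proof of Theorem \ref{thm:surface}]
Put $L:=C_\theta-\sigma$ and
$$
a_\delta:=C_{\theta^\delta}[\omega]-[\theta^\delta]=(C_\theta-\delta)[\omega]-[\theta].
$$
The class $[\theta^\delta]$ is K\"ahler exactly when $\delta<\mathcal T$, and $a_\delta$ is K\"ahler exactly when $\delta<L$. Proposition \ref{prop:lower} and \eqref{eq:shift} therefore give
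$$
\Gpp\geq\min(L,\mathcal T).
$$
In particular, $\Gpp<\mathcal T$ implies $L<\mathcal T$.

Suppose now that $L<\mathcal T$, so that $[\theta^L]$ is K\"ahler. By the definition of $C_{\theta^L}$,
$$
a_L^2=[\theta^L]^2>0,\qquad a_L\cdot[\omega]=[\theta^L]\cdot[\omega]>0 .
$$
As $a_L$ is not K\"ahler, (NM) provides an irreducible curve $Z$ with $a_L\cdot Z\leq0$. For $\delta>L$ we then have $a_\delta\cdot Z<0$, and $\E^{\theta^\delta}$ is unbounded below by Proposition \ref{prop:upper}. Hence $\Gpp=L<\mathcal T$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:surface}]
Here $\mathcal T>0$ and $C_\theta>0$, so it suffices to show that $L\leq0$. Otherwise $a_0=C_\theta[\omega]-[\theta]$ is a K\"ahler class with $a_0^2=\int_X\theta^2$. By Yau's theorem \cite{Yau}, it contains a K\"ahler form with volume form $\theta^2$. Write this form as $C_\theta\,\omega_\varphi-\theta$. Then $\omega_\varphi>0$, and the equation $(C_\theta\,\omega_\varphi-\theta)^2=\theta^2$ is \eqref{eq:J}, a contradiction.
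\end{proof}

\subsection{Proof of the formula in higher dimension}\label{sec:higher}
We first complete Proposition \ref{prop:upper}.

\begin{proof}[Proof of Proposition \ref{prop:upper} for arbitrary $p$]
Let $g_{ji}$ be generators of the ideal sheaf $\mathcal I_V$ on the members $U_j$ of a finite open cover. By \cite[Lemma 2.1]{DP}, there are smooth functions $\kappa_j$ supported in $U_j$, without common zero, such that
$$
\psi:=\log\sum_{j,i}\kappa_j^2\,|g_{ji}|^2
$$
satisfies $dd^c\psi\geq-A\omega$ for some $A>0$. With $u_t=f(\psi+t)$ we again have $\varepsilon u_t\in\mathcal H$ for $0<\varepsilon<1/A$.

Let $\pi:Y\to X$ be the blow-up of $\mathcal I_V$, followed by a resolution that is an isomorphism over its smooth locus. Then $\mathcal I_V\cdot\mathcal O_Y=\mathcal O(-D)$ for an effective divisor $D$, and $\pi^*\psi=\log|s_D|_h^2$ for a smooth metric $h$. Applying Lemma \ref{lem:slope} on $Y$, we get
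$$
0\leq\lim_{t\to+\infty}\frac{\E^\theta(\varepsilon u_t)}t=\sum_{k=1}^n\binom nk\frac{\varepsilon^{k+1}}{k+1}\,b_k,\qquad b_k:=\int_D(-\rho)^{k-1}\wedge\pi^*\Omega_{n-k}.
$$
Since $\pi(D)\subset V$, we have $b_k=0$ when $n-k>p$. For the same reason, the components of $D$ lying over the singular set of $V$ do not contribute to $b_{n-p}$. Over the regular part of $V$, the divisor $D$ is a reduced $\mathbb P^{n-p-1}$-bundle, and $-\rho$ represents the hyperplane class on each fibre. Integration along the fibres gives $b_{n-p}=\int_V\Omega_p$. Divide by $\varepsilon^{n-p+1}$ and let $\varepsilon\to0$.
\end{proof}

The lower bound uses the following special case of \cite{DT}.

\begin{lem}\label{lem:contact}
Let $\theta$ be a K\"ahler form, let $u\leq0$ be a bounded $\omega$-psh function, and let $K$ be the compact set $\{u=0\}$. Then
$$
\int_K\omega_u^n\leq\int_K\omega^n,\qquad\int_K\theta\wedge\omega_u^{n-1}\geq\int_K\theta\wedge\omega^{n-1}.
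$$
\end{lem}

\begin{proof}
By (P4), $\omega^n_{\max(u+\varepsilon,0)}\geq\mathbf 1_K\,\omega_u^n$ for $\varepsilon>0$. Letting $\varepsilon\to0$ gives $\omega^n\geq\mathbf 1_K\,\omega_u^n$, and hence the first inequality.

By inner regularity, it is enough to prove the second inequality on a compact set $K'\subset K$ inside a coordinate ball on which $\omega=dd^cq$. Let $\eta_r$ be standard mollifiers and $v_r:=(q+u)*\eta_r$. These are smooth psh functions decreasing to $q+u$ as $r\to0$.

Let $x\in K'$ be a Lebesgue density point of $K$, and put $U_r(y):=r^{-2}u(x+ry)$ for $|y|<2$. For a fixed constant $A$, the functions $U_r+A|y|^2$ are psh, are uniformly bounded above, and vanish at $0$. They are therefore relatively compact in $L^1_{\mathrm{loc}}$. By the choice of $x$, $U_r\to0$ in measure, so $U_r\to0$ in $L^1_{\mathrm{loc}}$. It follows that $dd^c(u*\eta_r)(x)=dd^c(U_r*\eta_1)(0)\to0$.

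Thus $dd^cv_r\to\omega$ almost everywhere on $K'$. By (P1), the compactness of $K'$ and Fatou's lemma,
$$
\int_{K'}\theta\wedge\omega_u^{n-1}\geq\limsup_{r\to0}\int_{K'}\theta\wedge(dd^cv_r)^{n-1}\geq\int_{K'}\theta\wedge\omega^{n-1}.\qedhere
$$
\end{proof}

\begin{prop}\label{prop:min}
If $\theta$ is a K\"ahler form and $n\theta\wedge\omega^{n-1}=C_\theta\,\omega^n$, then $\E^\theta\geq0$ on $\mathcal H$.
\end{prop}

\begin{proof}
Fix $\varphi\in\mathcal H$ and put
$$
u_t:=P_\omega(\min(\varphi,t)),\qquad K_t:=\{u_t=t\},\qquad m(t):=\int_{K_t}\omega^n .
$$
Then $u_t$ is constant for $t=\min\varphi$ and equals $\varphi$ for $t=\max\varphi$. For $h>0$, the function $w:=u_{t+h}-u_t$ satisfies $0\leq w\leq h$. It equals $h$ on $K_{t+h}$ and vanishes on $\{u_t=\varphi\}$. By (P2), $\omega_{u_t}^n$ is carried by $K_t\cup\{u_t=\varphi\}$.

By (P1), both $\int_Xw\,\theta\wedge\omega_{u_t+\tau w}^{n-1}$ and $\int_Xw\,\omega_{u_t+\tau w}^n$ are non-increasing in $\tau\in[0,1]$. So \eqref{eq:cocycle} gives
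\begin{align*}
\E^\theta(u_{t+h})-\E^\theta(u_t)&\geq n\int_Xw\,\theta\wedge\omega_{u_{t+h}}^{n-1}-C_\theta\int_Xw\,\omega_{u_t}^n\\
&\geq nh\int_{K_{t+h}}\theta\wedge\omega_{u_{t+h}}^{n-1}-C_\theta h\int_{K_t}\omega_{u_t}^n\\
&\geq C_\theta h\,\big(m(t+h)-m(t)\big).
\end{align*}
The last step uses Lemma \ref{lem:contact} and the equation for $\omega$. Summing over a partition of $[\min\varphi,\max\varphi]$ into intervals of length $h$, we obtain $\E^\theta(\varphi)\geq-C_\theta h\,[\omega]^n$. Let $h\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:higher}]
Let $M:=\inf_V\mu_\theta(V)$. This is finite, since $-A\omega\leq\theta\leq A\omega$ for some $A$. We have $\mu_{\theta^\delta}=\mu_\theta-\delta$, so Proposition \ref{prop:upper} and \eqref{eq:shift} give $\Gpp\leq M$.

Call $\delta$ \emph{admissible} if $\delta<\mathcal T$ and $\delta<\mu_\theta(V)$ for every $V$. For such $\delta$, choose a K\"ahler form $\theta'\in[\theta^\delta]$. By (LS) there is a K\"ahler form $\omega'\in[\omega]$ with $\mathrm{Tr}_{\omega'}\theta'=C_{\theta'}$. This has two consequences.
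\begin{enumerate}
\item $\Gpp\geq\delta$, by Proposition \ref{prop:min}, Lemma \ref{lem:classes} and \eqref{eq:shift}.
\item $M>\delta$. Indeed, choose $\varepsilon>0$ with $\theta'\geq\varepsilon\omega'$. On any complex $p$-plane, the trace of $\theta'$ with respect to $\omega'$ is at most $C_{\theta'}-(n-p)\varepsilon$. Integrating over $V$ gives $\mu_\theta(V)-\delta\geq\varepsilon$ for all $V$.
\end{enumerate}
Every $\delta<\min(M,\mathcal T)$ is admissible, so (1) gives $\Gpp\geq\min(M,\mathcal T)$. Since $\Gpp<\mathcal T$, we conclude that $\Gpp=M<\mathcal T$. If the infimum were not attained, then $\delta=M$ would be admissible, contradicting (2).
\end{proof}

\noindent A point has $\mu_\theta=C_\theta/n\geq\mathcal T$. The minimizing subvariety therefore has positive dimension, and it makes no difference whether points are allowed in the infimum.

\end{document}
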